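\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\title[Global Regularity for Drift-Diffusion-Maxwell Systems]{Global Regularity for Drift-Diffusion-Maxwell Systems in Three Dimensional Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the transport of two oppositely charged species, described by drift-diffusion equations coupled to the full Maxwell system, in a smooth bounded domain in three dimensions. Each component of the boundary is either an Ohmic contact or an insulator. We prove that strong solutions exist for all time, with no restriction on the size of the initial data, the boundary data or the doping, and that they are unique in a class of weak solutions. For large data, global regularity and uniqueness were previously known in two dimensions. The proof starts from a bound on the concentrations that uses only Gauss's law. This bound leads to a Morrey estimate for their gradients, which we combine with a fractal Strichartz estimate for the Maxwell equations in bounded domains.
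\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \textit{drift-diffusion-Maxwell} (DDM) system, which describes charge transport in a semiconductor or an electrolyte at frequencies too high for the electrostatic approximation. The material occupies a bounded, connected domain $\Om\subset\RR^3$ of class $C^\infty$. The carrier concentrations obey the \textit{drift-diffusion} (Nernst-Planck) equations
\begin{equation}\label{np}
\pa_t c_i=D_i\dv(\na c_i-z_ic_iE)+|z_i|^{-1}R(c_1,c_2),\qquad i=1,2,
\end{equation}
and the fields obey the \textit{Maxwell} equations
\begin{equation}\label{max}
\epsilon\pa_tE=\mu^{-1}\curl B-J,\qquad \pa_tB=-\curl E,\qquad J=-\sum_{i=1}^2z_iD_i(\na c_i-z_ic_iE),
\end{equation}
together with the constraints
\begin{equation}\label{gauss}
\epsilon\dv E=\rho=z_1c_1+z_2c_2+\rho_0,\qquad \dv B=0.
\end{equation}

Here $c_i$ are the concentrations, $E$ and $B$ are the electric and magnetic fields, and $J$ is the current density. The valences $z_1>0>z_2$, the diffusivities $D_i>0$, the permittivity $\epsilon>0$ and the permeability $\mu>0$ are constants. The function $\rho_0\in L^\infty(\Om)$ is a fixed charge, or doping profile. Of the generation-recombination rate $R\in C^1([0,\infty)^2)$ we assume
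\begin{equation}\label{R}
|\na R(c)|\le C(1+|c|^2),\qquad R(c)\le C(1+|c|),\qquad R(c)\ge0\ \text{ if }c_1c_2=0.
\end{equation}
This allows $R=0$ and the Shockley-Read-Hall and Auger laws \cite{mrs}. Dividing $c_i$ and $\rho_0$ by $\epsilon$, and $t$ and $B$ by $\sqrt{\epsilon\mu}$, we arrange from now on that $\epsilon=\mu=1$.

The boundary is the disjoint union of $\Gamma_D$ and $\Gamma_N$, each of which is a union of components of $\pa\Om$ and may be empty. The outward normal is $n$. On $\Gamma_D$ we impose \textit{Ohmic contact} conditions,
\begin{equation}\label{bcD}
c_i=\gamma_i\ge0,\qquad (E+\na W)\times n=0,
\end{equation}
where $W$ is an applied potential. The choice $W=0$ gives a perfect conductor. On $\Gamma_N$ we impose \textit{insulating} (blocking) conditions,
\begin{equation}\label{bcN}
\pa_nc_i-z_ic_iE\cdot n=0,\qquad B\times n=0,\qquad E\cdot n=\xi.
\end{equation}
The first two conditions in \eqref{bcN} and the equations give $\pa_t(E\cdot n)=0$, so the third one only records the initial surface charge. The functions $\gamma_i$, $W$ and $\xi$ are smooth and independent of time.

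The question we address is whether solutions with large, regular initial data stay regular and unique. For the electrostatic model, in which $E=-\na\Phi$, there is a large literature; see \cite{gg,mrs} and, for two species in three dimensions, \cite{cil,lee}. There a bound on the concentrations settles the matter, because the Poisson equation makes $E$ one derivative smoother than $\rho$. In the DDM system the solenoidal part of $E$ propagates as a wave. It is not smoothed, and it can focus.

The analysis of DDM goes back to Jochmann, who constructed global weak solutions \cite{j1}, studied the electrostatic limit \cite{j3}, and proved uniqueness and regularity in two dimensions \cite{j2}. A system of this type arises from the Vlasov-Maxwell-Fokker-Planck equations in a diffusion limit \cite{eg}, and global well-posedness of the two dimensional Cauchy problem is proved in \cite{egm}. To our knowledge, large data regularity and uniqueness in three dimensional domains have remained open since \cite{j1,j2}.

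The difficulty is visible in the identity
\begin{equation}\label{curlJ}
\curl J=\kappa\curl E+\na\kappa\times E,\qquad \kappa=\sum_{i=1}^2z_i^2D_ic_i.
\end{equation}
To propagate one derivative of the fields we need $\na\kappa\times E$ in $L^1_tL^2_x$. There are three obstacles:
\begin{enumerate}
\item energy estimates place each of the two factors only in $L^2_x$;
\item a drift in $L^\infty_tL^2_x$ is critical in two dimensions and supercritical in three, so parabolic theory gives no modulus of continuity for $c_i$;
\item waves that glide along the boundary disperse less than waves in free space \cite{iv}.
\end{enumerate}

Our main result is Theorem \ref{main} in Section \ref{sec:gr}. It states that DDM has a unique global strong solution for all $H^1$ initial data that satisfy the constraints and the boundary conditions. No smallness, symmetry or convexity is assumed, and the boundary data may be far from equilibrium.

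We start from the mechanism used by Lee \cite{lee} for the Nernst-Planck-Navier-Stokes system. When the two equations are weighted correctly and the drift terms are integrated by parts, the interior nonlinearity has a good sign. What is left lies on the boundary, where it is controlled by a trace inequality and by the boundary condition for the normal field. (The interior sign is classical in semiconductor theory, and it is also the basis of \cite{cil}.) This argument sees $E$ only through $\dv E$ and $E\cdot n$, so it does not need $E$ to be a gradient. In our setting it bounds $c_i$ in $L^\infty$ however rough the wave is.

Two further steps turn this bound into regularity. First, we localize the energy estimate and write the solenoidal part of $E$ as a curl, as is done for divergence free drifts in \cite{sssz}. The Strichartz estimate of Blair, Smith and Sogge \cite{bss} controls the vector potential. We find that $|\na c_i|^2\,dx\,dt$, divided by an integrable function of time, gives mass $O(r^{11/7})$ to space-time balls of radius $r$. Second, we show that $H^1$ solutions of the Maxwell equations in $\Om$ are square integrable against every such weight. The $H^1$ estimate for the fields then becomes \emph{linear}.

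Weighted estimates of this kind are known for waves in free space \cite{chl,ks}, and we rely on the sharp one of Cho, Ham and Lee \cite{chl}. We transfer it to $\Om$ by reflecting a wave of frequency $\lambda$ into an exterior layer of thickness $\lambda^{-2/3}$. Reflection, this thickness and the associated time scale $\lambda^{-1/3}$ are familiar from \cite{bht,bss,tat}. Unweighted Strichartz estimates for the Maxwell equations in domains are proved in \cite{bs}.

Section \ref{sec:pre} contains the functional setting and a local existence theorem, whose proof is given in Appendix \ref{app}. Section \ref{sec:wave} is devoted to the linear estimates, and Section \ref{sec:gr} to the nonlinear problem.

\section{Preliminaries}\label{sec:pre}

We write $L^p$ and $H^k$ for the Lebesgue and Sobolev spaces on $\Om$, scalar or vector valued, and $\|\cdot\|$ for the norm of $L^2(\Om)$. We set $\Box=\pa_t^2-\Delta$ and
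\[
H^1_D=\{f\in H^1: f=0\text{ on }\Gamma_D\},\qquad
X=\{v\in H^1: v\times n=0\text{ on }\Gamma_D,\ v\cdot n=0\text{ on }\Gamma_N\}.
\]
We extend $\gamma_i$ and $W$ smoothly to $\bar\Om$ in such a way that $\gamma_i=0$ near $\Gamma_N$ and $\pa_nW=-\xi$ on $\Gamma_N$. The boundary conditions for $E$ then read $E+\na W\in X$.

We use the following div-curl estimate. If $v\in L^2$, if $\curl v,\dv v\in H^k$, and if on each component of $\pa\Om$ either $v\times n=0$ or $v\cdot n=0$, then $v\in H^{k+1}$ and
\begin{equation}\label{gaff}
\|v\|_{H^{k+1}}\le C_k\big(\|v\|+\|\curl v\|_{H^k}+\|\dv v\|_{H^k}\big).
\end{equation}
When the same condition holds on all components, see \cite[Section 2]{abdg}. The general case follows by a partition of unity and induction on $k$.

Let $\cC$ be the operator $\curl$ in $L^2$ with the boundary condition $v\times n=0$ on $\Gamma_D$. Its adjoint $\cC^*$ is $\curl$ with the condition $v\times n=0$ on $\Gamma_N$. The Maxwell operator
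\[
\cM(v_1,v_2)=(\cC^*v_2,-\cC v_1)
\]
is skew-adjoint and generates a unitary group $U(t)$. Let $P=(P_1,P_2)$ be the orthogonal projection onto $(\ker\cM)^\perp=(\ker\cC)^\perp\times(\ker\cC^*)^\perp$. Since $\na H^1_D\subset\ker\cC$, fields in the range of $P_1$ are divergence free and have zero normal trace on $\Gamma_N$. The same holds for $P_2$ with $\Gamma_D$ in place of $\Gamma_N$. By \eqref{gaff} and compactness,
\begin{equation}\label{coer}
\|Pf\|_{H^1}\le C\|\cM f\|,\qquad f\in\cD(\cM).
\end{equation}
Thus on the range of $P$ the operator $\cM$ has a compact inverse $\cM^{-1}$ and an orthonormal basis of eigenfields, which are smooth on $\bar\Om$ by \eqref{gaff}.

In terms of $F=(E+\na W,B)$, the equations \eqref{max} with their tangential boundary conditions take the form
\begin{equation}\label{duh}
F(t)=U(t-t_0)F(t_0)-\int_{t_0}^tU(t-s)(J(s),0)\,ds.
\end{equation}

\begin{defi}\label{def}
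Initial data $c_i(0),E(0),B(0)\in H^1$ are admissible if $c_i(0)\ge0$, if they satisfy \eqref{gauss} and \eqref{bcD}, and if they satisfy the last two conditions in \eqref{bcN}.

A strong solution on $[0,T]$ consists of
\[
0\le c_i\in C([0,T];H^1)\cap L^2(0,T;H^2),\qquad E,B\in C([0,T];H^1),
\]
satisfying \eqref{np}--\eqref{gauss} as distributions and \eqref{bcD}, \eqref{bcN} as traces.

A weak solution on $[0,T]$ consists of
\[
0\le c_i\in C([0,T];L^2)\cap L^2(0,T;H^1\cap L^\infty),\qquad E,B\in C([0,T];L^2),
\]
such that $c_i=\gamma_i$ on $\Gamma_D$, the variational form of \eqref{np} with zero flux on $\Gamma_N$ holds for test functions in $H^1_D$, and \eqref{duh} holds.
\end{defi}

Strong solutions are weak solutions. To estimate derivatives of the fields we remove the tangential trace of the current on $\Gamma_D$. Let
\[
J_*=-\sum_{i=1}^2z_iD_i(\na\gamma_i+z_i\gamma_i\na W),\qquad F_*=\cM^{-1}P(J_*,0),\qquad Z=PF-F_*.
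\]
For a strong solution, the boundary conditions give $J-J_*\in X\subset\cD(\cC)$ for almost every $t$. The first component of $F_*$ lies both in $\ker\cC$ and in its orthogonal complement, so it vanishes. Hence the first component of $Z$ is
\[
E^\perp:=P_1(E+\na W).
\]
From \eqref{duh} we get
\begin{gather}
Z(t)=U(t-t_0)Z(t_0)-\int_{t_0}^tU(t-s)P(J(s)-J_*,0)\,ds,\label{duhZ}\\
\|\cM Z(t)\|\le\|\cM Z(t_0)\|+\int_{t_0}^t\|\curl(J-J_*)\|\,ds,\label{MZ}\\
(1-P)F(t)=(1-P)F(0)-\int_0^t\big((1-P_1)J(s),0\big)\,ds.\label{ker}
\end{gather}

We also use the maximal $L^2$ regularity of the heat equation. The solution of $\pa_tq-D_i\Delta q=f$ with $q=0$ on $\Gamma_D$, $\pa_nq=z_i\xi q$ on $\Gamma_N$ and $q(0)\in H^1_D$ satisfies
\begin{equation}\label{heat}
\|q\|_{C([0,T];H^1)}+\|q\|_{L^2(0,T;H^2)}\le Ce^{CT}\big(\|q(0)\|_{H^1}+\|f\|_{L^2(0,T;L^2)}\big).
\end{equation}

\begin{thm}\label{local}
For admissible initial data there is a strong solution on an interval $[0,T_0]$. The time $T_0>0$ depends only on an upper bound for the $H^1$ norms of the data, and on the domain, the parameters and the boundary data.
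\end{thm}

In what follows, $C$ denotes constants that depend only on $\Om$, the parameters (including $R$ and $\rho_0$) and the boundary data. Constants $C_T$ may depend in addition on upper bounds for
\begin{equation}\label{CT}
T,\qquad \|c_i(0)\|_{L^\infty},\qquad \|E(0)\|,\qquad \|B(0)\|.
\end{equation}
They do not depend on any derivative of the initial data.

\section{Weighted Estimates for the Maxwell Equations}\label{sec:wave}

For a measurable function $V\ge0$ on $\RR^{1+3}$ we put
\[
[V]=\sup_{\BB_r}\ r^{-11/7}\int_{\BB_r}V\,dx\,dt,
\]
where the supremum is over all balls $\BB_r\subset\RR^{1+3}$ of all radii $r>0$. For functions on $(0,1)\times\Om$ we define
\[
\|u\|_{\cS}=\|u\|_{L^{7/2}(0,1;L^{14})}+\sup_{[V]\le1}\|V^{1/2}u\|_{L^2((0,1)\times\Om)}.
\]
The goal of this section is to bound free electromagnetic waves in this norm. We quote two results.

\smallskip
\noindent\textbf{(BSS)} \cite[Theorem 1.1]{bss}. \textit{Let $2<p\le\infty$ and $2\le q<\infty$ satisfy $\frac1p+\frac3q=\frac12$ and $\frac3p+\frac2q\le1$. If $\Box u=0$ in $\Om$ with homogeneous Dirichlet or Neumann conditions, then}
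\[
\|u\|_{L^p(0,1;L^q)}\le C(\|u(0)\|_{H^1}+\|\pa_tu(0)\|).
\]

\noindent\textbf{(CHL)} \cite{chl}, the case of three dimensions and exponent $2$. \textit{Let $1<\alpha\le3$ and $s>\frac{5-\alpha}4$. Let $\nu$ be a positive Borel measure, supported in the closed unit ball of $\RR^{1+3}$, with $\nu(\BB_r)\le r^\alpha$ for all balls. If $\Box u=0$ in $\RR^{1+3}$, then}
\[
\|u\|_{L^2(d\nu)}\le C_{\alpha,s}\big(\|u(0)\|_{H^s(\RR^3)}+\|\pa_tu(0)\|_{H^{s-1}(\RR^3)}\big).
\]

We use the first with $(p,q)=(\frac72,14)$, and the second with $\alpha=\frac{11}7$ and $s=\frac78>\frac67$.

\subsection{Extension Across the Boundary}

Let $d$ be the signed distance to $\pa\Om$, positive in $\Om$. We fix $d_0>0$ such that $\{|d|<3d_0\}$ is a tubular neighborhood of $\pa\Om$. There we set $N=\na d$ and $\pa_N=N\cdot\na$, so that $\pa_NN=0$. We also fix a smooth function $0\le\theta\le1$ on $[0,\infty)$, equal to $1$ on $[0,d_0]$ and supported in $[0,2d_0)$.

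Let $e_j$ be an orthonormal basis of real Dirichlet eigenfunctions, or of real Neumann eigenfunctions, with $-\Delta e_j=\omega_j^2e_j$ and $\omega_j\ge0$. We fix $\lambda_0\ge2$ with $\lambda_0^{-2/3}\le d_0$.

\begin{lemma}\label{ext}
Let $\lambda\ge\lambda_0$ and, for one choice of sign, let
\begin{equation}\label{ulam}
u(t,x)=\sum_{\lambda\le\omega_j<2\lambda}u_je^{\pm i\omega_jt}e_j(x),\qquad \sum|u_j|^2=1.
\end{equation}
Then $u$ has an extension $\tilde u$ to $\RR^{1+3}$, with the same time frequencies, such that for all $t$ and all intervals $I$ of length one,
\[
\|\tilde u(t)\|_{L^2(\RR^3)}+\lambda^{-1}\|\pa_t\tilde u(t)\|_{L^2(\RR^3)}\le C,\qquad
\|\Box\tilde u\|_{L^2(I\times\RR^3)}\le C\lambda^{4/3}.
\]
\end{lemma}

\begin{proof}
Put $h=\lambda^{-2/3}$. We have $\|\pa_tu\|\le2\lambda$ and, by elliptic regularity, $\|u\|_{H^k}\le C\lambda^k$ for $k=0,1,2$.

\textbf{Step 1. The normal derivative near the boundary.} We claim that
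\begin{equation}\label{rell}
\int_I\int_{\{0<d<h\}}|\pa_Nu|^2\,dx\,dt\le Ch\lambda^2.
\end{equation}
We treat the real and imaginary parts of $u$ separately, and keep the letter $u$ for either. Let
\[
Y=\theta(d)(1-e^{-d/h})N,\qquad b=h^{-1}\theta(d)e^{-d/h}.
\]
With errors bounded uniformly in $h$,
\[
\na Y=b\,N\otimes N+O(1),\qquad \dv Y=b+O(1),\qquad \na b=-h^{-1}bN+O(1).
\]
We multiply $\Box u=0$ by $Y\cdot\na u+\frac12bu$ and integrate over $\Om$. There are no boundary terms, because $Y=0$ and $u\,\pa_nu=0$ on $\pa\Om$. The result is
\[
\begin{aligned}
0={}&\frac d{dt}\int_\Om\pa_tu\Big(Y\cdot\na u+\frac12bu\Big)dx+\int_\Om\na Y(\na u,\na u)\,dx\\
&+\frac12\int_\Om(\dv Y-b)\big(|\pa_tu|^2-|\na u|^2\big)dx+\frac12\int_\Om u\na b\cdot\na u\,dx.
\end{aligned}
\]
The integral under the time derivative is bounded by $C\lambda(\lambda+h^{-1})\le C\lambda^2$. Therefore
\[
\int_I\int_\Om b|\pa_Nu|^2\le C\lambda^2+\frac1{2h}\int_I\int_\Om b|u||\pa_Nu|
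\le C\lambda^2+\frac12\int_I\int_\Om b|\pa_Nu|^2+Ch^{-3}.
\]
Since $h^{-3}=\lambda^2$, and $b\ge(eh)^{-1}$ for $0<d<h$, this proves \eqref{rell}.

\textbf{Step 2. Reflection.} In normal coordinates $(x',y)$, with $x'\in\pa\Om$ and $y=d$, we have
\[
\Delta=\pa_y^2+\beta(x',y)\pa_y+\Delta_y,
\]
where $\beta$ is smooth and $\Delta_y$ is a second order operator in $x'$ with smooth coefficients. For $y<0$ we write $f^*(x',y)=f(x',-y)$. We choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define
\[
\tilde u=u\ \text{ in }\Om,\qquad \tilde u=\mp\chi(y/h)u^*\ \text{ outside }\Om,
\]
with the minus sign in the Dirichlet case and the plus sign in the Neumann case. Then $\tilde u$ is $C^1$ and piecewise smooth, so $\Box\tilde u$ has no singular part on $\pa\Om$. The bounds on $\tilde u$ and $\pa_t\tilde u$ are immediate. Since $\Box u=0$,
\[
-\Box u^*=\big(\beta(x',y)+\beta(x',-y)\big)\pa_yu^*+(\Delta_y-\Delta_{-y})u^*,
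\]
and the coefficients of $\Delta_y-\Delta_{-y}$ are $O(|y|)$. Thus $\Box\tilde u$ is supported in $-h\le y\le0$, and there
\[
|\Box\tilde u|\le C\big(h|\na^2u|+|\na u|+h^{-1}|\pa_Nu|+h^{-2}|u|\big)^*.
\]
By \eqref{rell}, its norm in $L^2(I\times\RR^3)$ is at most $C(h\lambda^2+\lambda+h^{-1/2}\lambda+h^{-2})\le C\lambda^{4/3}$.
\end{proof}

\subsection{The Scalar Estimate}

We denote by $(\tau,\zeta)$ the Fourier variables dual to $(t,x)$. First we restate (CHL) for functions whose frequencies lie near the light cone.

\begin{lemma}\label{cone}
Let $[V]\le1$ and $K\ge M>0$. If $w\in L^2(\RR^{1+3})$ and $\hat w$ is supported in the set where $|\zeta|\le K$ and $\big||\tau|-|\zeta|\big|\le M$, then
\[
\|V^{1/2}w\|_{L^2(\RR^{1+3})}\le CM^{17/14}(K/M)^{7/8}\|w\|_{L^2(\RR^{1+3})}.
\]
\end{lemma}

\begin{proof}
The weight $M^{11/7-4}V(\cdot/M)$ has the same value of $[\,\cdot\,]$ as $V$, and $\frac{17}{14}=\frac12(4-\frac{11}7)$. So by scaling we may take $M=1$.

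Suppose that $\hat g$ is supported where $|\zeta|\le K+1$ and $\big||\tau|-|\zeta|\big|\le3$. Splitting according to the sign of $\tau$ and substituting $\tau=\pm|\zeta|+\sigma$, we write
\[
g(t)=\sum_\pm\int_{-3}^3e^{i\sigma t}e^{\pm it\sqrt{-\Delta}}g^\pm_\sigma\,d\sigma,\qquad
\sum_\pm\int_{-3}^3\|g_\sigma^\pm\|_{L^2(\RR^3)}^2\,d\sigma\le C\|g\|_{L^2(\RR^{1+3})}^2,
\]
where $g^\pm_\sigma$ has frequencies $|\zeta|\le K+1$. By (CHL), Minkowski's inequality and translation invariance,
\[
\|V^{1/2}g\|_{L^2(\BB_1)}\le CK^{7/8}\|g\|_{L^2(\RR^{1+3})}
\]
for every unit ball $\BB_1$. Now let $\varphi$ be a Schwartz function with $|\varphi|\ge1$ on the unit ball and with $\hat\varphi$ supported in the unit ball. We apply the last estimate to $g=\varphi(\cdot-l)w$ on the unit ball centered at $l$, square, and sum over $l\in\frac12\mathbb Z^4$.
\end{proof}

\begin{prop}\label{scalar}
If $u$ is smooth on $[0,1]\times\bar\Om$ and satisfies homogeneous Dirichlet or Neumann conditions on $\pa\Om$, then
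\[
\|u\|_{\cS}\le C\big(\|u(0)\|_{H^1}+\|\pa_tu(0)\|+\|\Box u\|_{L^1(0,1;L^2)}\big).
\]
\end{prop}

\begin{proof}
By Duhamel's formula, Minkowski's inequality and the translation invariance of $[\,\cdot\,]$, it is enough to consider finite energy solutions of $\Box u=0$. In view of (BSS), only the weighted norm has to be estimated. Fix $V$ with $[V]\le1$.

Suppose first that $u$ has the form \eqref{ulam}. Let $\psi(t)$ be a Schwartz function with $|\psi|\ge1$ on $[0,1]$ and with $\hat\psi$ supported in $[-1,1]$. Let $w=\psi\tilde u$. By Lemma \ref{ext},
\[
\|w\|_{L^2(\RR^{1+3})}\le C,\qquad \|\Box w\|_{L^2(\RR^{1+3})}\le C\lambda^{4/3},
\]
and $\lambda/2\le|\tau|\le3\lambda$ on the support of $\hat w$. Put $M_j=2^j\lambda^{1/3}$ and write $w=\sum_{j\ge0}w_j$. Here $\hat w_0$ is the restriction of $\hat w$ to $\big||\tau|-|\zeta|\big|\le M_0$, and for $j\ge1$, $\hat w_j$ is its restriction to $M_{j-1}<\big||\tau|-|\zeta|\big|\le M_j$. For $j\ge1$ we have $\big|\tau^2-|\zeta|^2\big|\ge\frac18M_j(\lambda+M_j)$ on the support of $\hat w_j$. Hence
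\[
\|w_j\|_{L^2(\RR^{1+3})}\le\frac{C\lambda^{4/3}}{M_j(\lambda+M_j)}.
\]
This holds for $j=0$ too, by the bound on $w$ itself. Lemma \ref{cone} with $M=M_j$ and $K=3\lambda+M_j$ now gives
\begin{equation}\label{gain}
\|V^{1/2}u\|_{L^2((0,1)\times\Om)}\le C\sum_{j\ge0}\lambda^{4/3}M_j^{-37/56}(\lambda+M_j)^{-1/8}
\le C\lambda^{\frac43-\frac{37}{168}-\frac18}=C\lambda^{83/84}.
\end{equation}

We expand a general solution in eigenfunctions, and put $e=\|u(0)\|_{H^1}+\|\pa_tu(0)\|$. The finitely many modes with $\omega_j<\lambda_0$ are bounded pointwise by $Ce$ on $(0,1)\times\Om$, and the integral of $V$ over this set is at most $C$. The rest is a sum, over both signs and over $\lambda=2^k\lambda_0$, of functions \eqref{ulam} multiplied by coefficients of size at most $Ce/\lambda$. Since $\sum_\lambda\lambda^{-1/84}<\infty$, the proposition follows from \eqref{gain} and Fatou's lemma.
\end{proof}

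\subsection{The Maxwell Estimate}

\begin{prop}\label{maxest}
If $f\in\cD(\cM)$ and $Pf=f$, then $\|U(t)f\|_{\cS}\le C\|\cM f\|$.
\end{prop}

\begin{proof}
By density and Fatou's lemma we may assume that $f$ is a finite sum of eigenfields. Let $v$ be either component of $U(t)f$. It is smooth and satisfies $\dv v=0$ and $\Box v=0$. By \eqref{coer},
\begin{equation}\label{vH1}
\|v(t)\|_{H^1}+\|\pa_tv(t)\|\le C\|\cM f\|.
\end{equation}
Near the boundary we write $v=v_NN+v_T$ with $v_N=v\cdot N$. Both $U(t)f$ and $\cM U(t)f$ belong to $\cD(\cM)$ and to the range of $P$. Therefore on each component of $\pa\Om$ one of two cases occurs.

In the first case $v_T=0$ on the component. Then $\dv v_T=N\cdot\pa_Nv_T=0$ there, and $\dv v=0$ becomes
\[
\pa_N(v_NN)+(\Delta d)\,v_NN=0.
\]
In the second case $v_N=0$ and $(\curl v)\times N=0$ on the component. The identity $(\curl v)\times N=\pa_Nv-\na v_N+(\na^2d)v$ then gives
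\[
\pa_Nv_T+(\na^2d)\,v_T=0.
\]
In both cases $v=v'+v''$ near the component, with $v'=0$ and $\pa_Nv''+Sv''=0$ on it, where $S$ is a smooth matrix function that depends only on $\Om$.

Let $\theta_l$ be the part of $\theta(d)$ supported near the $l$-th component. Then $\theta_lv'$ and $(1-\sum_l\theta_l)v$ satisfy the Dirichlet condition on all of $\pa\Om$, and $\theta_le^{dS}v''$ satisfies the Neumann condition on all of $\pa\Om$. Each Cartesian component $u$ of these fields is a linear combination of the components of $v$ with smooth, time independent coefficients. Hence $|\Box u|\le C(|v|+|\na v|)$, and Proposition \ref{scalar} and \eqref{vH1} give $\|u\|_{\cS}\le C\|\cM f\|$. Finally, $|v|$ is bounded pointwise by a constant times the sum of the finitely many functions $|u|$.
\end{proof}

\section{Global Regularity for Ohmic and Insulating Boundary Conditions}\label{sec:gr}

In Propositions \ref{Linf}--\ref{H1}, $(c_i,E,B)$ is a strong solution on $[0,T]$ with $c_i(0)\in L^\infty$. We recall that the constants $C_T$ depend on the solution only through \eqref{CT}.

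\subsection{$L^\infty$ Estimate}

This is the step in which we use the argument of \cite[Proposition 2]{lee}. The electric field drops out of it entirely.

\begin{prop}\label{Linf}
We have $0\le c_i\le C_T$ on $(0,T)\times\Om$.
\end{prop}

\begin{proof}
Let $a_i=|z_i|c_i$, so that $\rho=a_1-a_2+\rho_0$ and
\begin{equation}\label{aeq}
\pa_ta_i=D_i\dv(\na a_i-z_ia_iE)+R.
\end{equation}
Let $k=1+\max_i\big(\|a_i(0)\|_{L^\infty}+|z_i|\|\gamma_i\|_{L^\infty}\big)$. For $p\ge2$ and $L\ge1$ we set $\Psi(s)=(s-k)_+^p$ for $s\le k+L$, and we continue $\Psi$ beyond $k+L$ by its second order Taylor polynomial. Direct computation gives $\Psi\le(s-k)_+^p$, $(\Psi')^2\le2\Psi\Psi''$ and $(s-k)\Psi'\le p\Psi$. Since also $\Psi'\le p$ for $s\le k+1$,
\begin{equation}\label{Psi}
(1+s)\Psi'(s)\le(2+k)\,p\,(1+\Psi(s)),\qquad s\ge0.
\end{equation}
The function $G=s\Psi'-\Psi$ satisfies $G'=s\Psi''$. It is nondecreasing, it vanishes for $s\le k$, and $0\le G\le s\Psi'$.

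We multiply \eqref{aeq} by $\Psi'(a_i)/(|z_i|D_i)$, which vanishes on $\Gamma_D$, integrate, and sum in $i$:
\[
\frac d{dt}\sum_i\int_\Om\frac{\Psi(a_i)}{|z_i|D_i}+\sum_i\int_\Om\frac{\Psi''(a_i)}{|z_i|}|\na a_i|^2
=\int_\Om E\cdot\na\big(G(a_1)-G(a_2)\big)+\sum_i\int_\Om\frac{R\,\Psi'(a_i)}{|z_i|D_i}.
\]
By Gauss's law, the first term on the right equals
\[
\int_{\Gamma_N}\xi\big(G(a_1)-G(a_2)\big)-\int_\Om\rho_0\big(G(a_1)-G(a_2)\big)-\int_\Om(a_1-a_2)\big(G(a_1)-G(a_2)\big).
\]
The last integral is nonnegative, and we discard it. With $\bar a=\max(a_1,a_2)$, assumption \eqref{R} gives $R\,\Psi'(a_i)\le C(1+\bar a)\Psi'(\bar a)$.

Let $\phi_i=(1+\Psi(a_i))^{1/2}$. Then $\phi_i(0)=1$ and $2|\na\phi_i|^2\le\Psi''(a_i)|\na a_i|^2$. By \eqref{Psi}, the remaining terms on the right are at most $C_Tp\sum_i\big(\|\phi_i\|^2+\|\phi_i\|_{L^2(\pa\Om)}^2\big)$. The trace inequality $\|\phi\|_{L^2(\pa\Om)}^2\le C\|\phi\|\|\phi\|_{H^1}$ and Young's inequality yield
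\begin{equation}\label{moser}
\frac d{dt}\sum_i\frac{\|\phi_i\|^2}{|z_i|D_i}+\sum_i\frac{\|\na\phi_i\|^2}{|z_i|}\le C_Tp^2\sum_i\|\phi_i\|^2,
\end{equation}
with $C_T$ independent of $p$ and $L$.

Let $S_p$ be the largest of $1$ and the norms of $(a_i-k)_+$ in $L^p((0,T)\times\Om)$, $i=1,2$. For $p=2$, Gr\"onwall's inequality gives $S_2\le C_T$. For general $p$ we integrate \eqref{moser}, use the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}_{t,x}$, and let $L\to\infty$. We obtain
\[
S_{5p/3}\le(C_Tp^2)^{1/p}S_p.
\]
The product of these factors over $p=2(5/3)^j$, $j\ge0$, converges. This proves the proposition.
\end{proof}

\subsection{Energy Estimate and the Vector Potential}

The functions $q_i=c_i-\gamma_i$ are bounded by $C_T$ and satisfy
\begin{equation}\label{q}
\pa_tq_i-D_i\Delta q_i+D_iz_iE\cdot\na q_i=f_i,\qquad q_i|_{\Gamma_D}=0,\qquad(\pa_nq_i-z_i\xi q_i)|_{\Gamma_N}=0,
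\end{equation}
where $f_i=D_i\Delta\gamma_i-D_iz_i(E\cdot\na\gamma_i+c_i\rho)+|z_i|^{-1}R$. By Proposition \ref{Linf},
\begin{equation}\label{f}
|f_i|\le C_T(1+|E|).
\end{equation}
We write $|\na c|^2=|\na c_1|^2+|\na c_2|^2$.

\begin{prop}\label{energy}
We have
\begin{equation}\label{en}
\sup_{[0,T]}\|F\|^2+\int_0^T\big(\|\na c\|^2+\|J\|^2\big)dt\le C_T.
\end{equation}
Moreover $E=E^\parallel+E^\perp$ and $E^\perp=\cC^*A$, where
\begin{equation}\label{dec}
\|E^\parallel\|_{L^\infty((0,T)\times\Om)}+\|A\|_{L^{7/2}(0,T;L^{14})}\le C_T.
\end{equation}
\end{prop}

\begin{proof}
We multiply \eqref{q} by $q_i$. The drift term is bounded by $C_T$, because
\[
2\int_\Om q_iE\cdot\na q_i=\int_{\Gamma_N}\xi q_i^2-\int_\Om\rho q_i^2.
\]
Using \eqref{f}, and the energy identity for the Maxwell equations, we get
\begin{gather*}
\frac d{dt}\|q_i\|^2+2D_i\|\na q_i\|^2\le C_T(1+\|F\|),\\
\frac d{dt}\|F\|^2\le2\|J\|\|F\|\le C_T\big(1+\|\na q_1\|+\|\na q_2\|+\|F\|\big)\|F\|.
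\end{gather*}
We add these inequalities and apply the inequalities of Young and Gr\"onwall to obtain \eqref{en}.

Next, $E^\parallel=v-\na W$ with $v=(1-P_1)(E+\na W)\in\ker\cC$. Each point of $\bar\Om$ has a neighborhood in which $v=\na\varphi$. There $\Delta\varphi=\rho+\Delta W$, $\varphi$ is constant on $\Gamma_D$, and $\pa_n\varphi=0$ on $\Gamma_N$. Local $W^{2,4}$ estimates and a finite covering give
\[
\|v\|_{L^\infty}\le C(\|v\|+\|\rho+\Delta W\|_{L^4})\le C_T.
\]

Finally, let $A$ be the second component of $\cM^{-1}PF$, so that $\cC^*A=E^\perp$. We apply $\cM^{-1}P$ to \eqref{duh} and use Proposition \ref{maxest} and Minkowski's inequality. On any interval $I=[t_0,t_1]\subset[0,T]$ of length at most one,
\[
\|A\|_{L^{7/2}(I;L^{14})}\le C\big(\|F(t_0)\|+\|J\|_{L^1(I;L^2)}\big)\le C_T.
\]
Covering $[0,T]$ by such intervals gives \eqref{dec}.
\end{proof}

\subsection{Morrey Estimate}

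\begin{prop}\label{morrey}
There is a function $m\ge1$ on $(0,T)$ such that the weight $V(t,x)=|\na c(t,x)|^2/m(t)$, extended by zero outside $(0,T)\times\Om$, satisfies
\[
\|m\|_{L^{7/4}(0,T)}+[V]\le C_T.
\]
\end{prop}

\begin{proof}
\textbf{Step 1. Local energy inequality.} Let $x_0\in\RR^3$ and $0<r\le1$, and write $\Om_r=\Om\cap\{|x-x_0|<r\}$. Let $0\le\eta(x)\le1$ be smooth, equal to $1$ for $|x-x_0|\le r$ and to $0$ for $|x-x_0|\ge2r$, with $|\na\eta|\le C/r$. Multiplying \eqref{q} by $q_i\eta^2$ gives
\begin{equation}\label{loc}
\begin{aligned}
\frac12\frac d{dt}\|\eta q_i\|^2+D_i\|\eta\na q_i\|^2
={}&-2D_i\int_\Om q_i\eta\na q_i\cdot\na\eta+D_iz_i\int_{\Gamma_N}\xi q_i^2\eta^2+\int_\Om f_iq_i\eta^2\\
&-D_iz_i\int_\Om\eta^2q_iE^\parallel\cdot\na q_i-D_iz_i\int_\Om\eta^2q_iE^\perp\cdot\na q_i.
\end{aligned}
\end{equation}
By Proposition \ref{Linf} and \eqref{f}--\eqref{dec}, the first four terms on the right add up to at most
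\[
\frac{D_i}4\|\eta\na q_i\|^2+C_T(r+r^2+r^{3/2}+r^3).
\]
For the last term we note that $q_i^2\in H^1_D$, so that $\eta^2q_i\na q_i\in\cD(\cC)$, with curl equal to $2\eta q_i\na\eta\times\na q_i$. Since $E^\perp=\cC^*A$,
\[
\Big|D_iz_i\int_\Om\eta^2q_iE^\perp\cdot\na q_i\Big|
=\Big|2D_iz_i\int_\Om\eta q_iA\cdot(\na\eta\times\na q_i)\Big|
\le\frac{D_i}4\|\eta\na q_i\|^2+\frac{C_T}{r^2}\int_{\Om_{2r}}|A|^2.
\]
H\"older's inequality gives $\int_{\Om_{2r}}|A|^2\le Cr^{18/7}\|A\|_{L^{14}}^2$. We set $g(t)=1+\|A(t)\|_{L^{14}}^2$ and integrate \eqref{loc} over an interval $I\subset(0,T)$. As $\|\eta q_i\|^2\le C_Tr^3$ and $\na\gamma_i$ is bounded, we find
\begin{equation}\label{cacc}
\int_I\int_{\Om_r}|\na c|^2\,dx\,dt\le C_T\Big(r^3+r^{4/7}\int_Ig\,dt\Big).
\end{equation}

\textbf{Step 2. Normalization in time.} Let $m(t)$ be the supremum of the averages of $g$ over the open intervals $I\subset(0,T)$ that contain $t$. Then $m\ge1$. By the Hardy-Littlewood maximal inequality and \eqref{dec}, $\|m\|_{L^{7/4}}\le C\|g\|_{L^{7/4}}\le C_T$.

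Let $\BB_r$ be a space-time ball with center $(t_0,x_0)$. If $r>1$, then $\int_{\BB_r}V\le C_T$ by \eqref{en}. If $r\le1$, let $I=(t_0-r,t_0+r)\cap(0,T)$, which we may assume nonempty. On $I$ we have $m\ge|I|^{-1}\int_Ig\ge1$. Dividing \eqref{cacc} by this average, we get
\[
\int_{\BB_r}V\le C_T\big(r^3+r^{4/7}|I|\big)\le C_Tr^{11/7}.\qedhere
\]
\end{proof}

\subsection{Higher Order Estimates}

\begin{prop}\label{H1}
We have
\begin{equation}\label{EB}
\sup_{[0,T]}\|(E,B)\|_{H^1}\le C_T\big(1+\|(E,B)(0)\|_{H^1}\big)
\end{equation}
and
\begin{equation}\label{cH1}
\sup_{[0,T]}\|c_i\|_{H^1}+\|c_i\|_{L^2(0,T;H^2)}\le C_T\big(1+\|c_i(0)\|_{H^1}+\|(E,B)(0)\|_{H^1}^2\big).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. $L^\infty_tH^1_x$ bounds for the fields.} Let $I=[t_0,t_1]\subset[0,T]$ have length at most $\delta\le1$, and let
\[
Q=\|\cM Z(t_0)\|+\int_I\|\curl(J-J_*)\|\,dt.
\]
This number is finite, because the solution is strong. By \eqref{MZ}, $\|\curl E\|\le\|\cM Z\|\le Q$ on $I$.

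Let $m$ and $V$ be as in Proposition \ref{morrey}. We recall that $E^\perp$ is the first component of $Z$, and apply Proposition \ref{maxest} and Minkowski's inequality to \eqref{duhZ}:
\[
\|V^{1/2}E^\perp\|_{L^2(I\times\Om)}\le C[V]^{1/2}Q\le C_TQ.
\]
H\"older's inequality in time then gives
\begin{equation}\label{key}
\int_I\big\||\na c|E^\perp\big\|\,dt=\int_Im^{1/2}\|V^{1/2}E^\perp\|\,dt
\le\|m\|_{L^1(I)}^{1/2}\|V^{1/2}E^\perp\|_{L^2(I\times\Om)}\le C_T\delta^{3/14}Q.
\end{equation}
On the other hand, by \eqref{curlJ}, Proposition \ref{Linf} and \eqref{dec},
\[
\|\curl(J-J_*)\|\le C_T\Big(1+\|\curl E\|+\|\na c\|+\big\||\na c|E^\perp\big\|\Big).
\]
We integrate this over $I$ and use \eqref{en} and \eqref{key} to get
\[
Q\le\|\cM Z(t_0)\|+C_T+C_T(\delta+\delta^{3/14})Q.
\]
We fix $\delta$ so that $C_T(\delta+\delta^{3/14})\le\frac12$. This choice depends on the solution only through \eqref{CT}. Then $\sup_I\|\cM Z\|\le2\|\cM Z(t_0)\|+2C_T$, and after at most $1+T/\delta$ steps we arrive at
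\[
\sup_{[0,T]}\|\cM Z\|\le C_T(1+\|\cM Z(0)\|)\le C_T\big(1+\|(E,B)(0)\|_{H^1}\big).
\]
This bounds $\curl E$. Since $\dv E=\rho$ is bounded and $E+\na W\in X$, the estimate for $E$ follows from \eqref{gaff}. The estimate for $P_2B$ follows from \eqref{coer}, and $(1-P_2)B$ is constant in time by \eqref{ker}. This proves \eqref{EB}.

\textbf{Step 2. $L^\infty_tH^1_x\cap L^2_tH^2_x$ bounds for $c_i$.} By the Sobolev and interpolation inequalities, $\|E\cdot\na q_i\|\le C\|E\|_{H^1}\|\na q_i\|^{1/2}\|q_i\|_{H^2}^{1/2}$. Together with \eqref{en} this gives
\[
\|E\cdot\na q_i\|_{L^2(0,T;L^2)}\le C_T\,\|q_i\|_{L^2(0,T;H^2)}^{1/2}\sup_{[0,T]}\|E\|_{H^1}.
\]
We apply \eqref{heat} to \eqref{q}, and use \eqref{f}, \eqref{EB} and Young's inequality to obtain \eqref{cH1}.
\end{proof}

\subsection{Proof of Global Regularity}

\begin{thm}\label{main}
Let $\Om\subset\RR^3$ be a smooth, bounded, connected domain, and let $\Gamma_D,\Gamma_N$ be a partition of the components of $\pa\Om$. Let $D_i>0$, $z_1>0>z_2$ and $\rho_0\in L^\infty$, let $R$ satisfy \eqref{R}, and let $\gamma_i\ge0$, $W$ and $\xi$ be smooth boundary data. Then for all admissible initial data and all $T>0$, the system \eqref{np}--\eqref{gauss} with boundary conditions \eqref{bcD}, \eqref{bcN} has a strong solution on $[0,T]$. It is the only weak solution with these initial data. If $c_i(0)\in L^\infty$, then $0\le c_i\le C_T$ and the bounds \eqref{EB}, \eqref{cH1} hold.
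\end{thm}

\begin{proof}
\textbf{Step 1. Uniqueness.} Let $(c_i,E,B)$ be a strong solution and $(c_i',E',B')$ a weak solution with the same data. We write $\bar c_i=c_i'-c_i$, $\bar E=E'-E$, $\bar F=F'-F$ and
\[
h_i=c_i'E'-c_iE=c_i'\bar E+\bar c_iE.
\]
Then
\[
\|h_i\|^2\le2\|c_i'\|_{L^\infty}^2\|\bar E\|^2+C\|E\|_{H^1}^2\|\bar c_i\|\|\bar c_i\|_{H^1}.
\]
By \eqref{R}, $|R(c')-R(c)|\le C(1+|c|^2+|c'|^2)|\bar c|$. In particular $\pa_t\bar c_i\in L^2_t(H^1_D)^*+L^1_tL^2_x$, so we may test the equation for $\bar c_i$ with $\bar c_i$. The difference of the currents is $-\sum_iz_iD_i(\na\bar c_i-z_ih_i)\in L^2_{t,x}$, so \eqref{duh} gives the energy identity for $\bar F$. Let $y=\|\bar c\|^2+\|\bar F\|^2$. Adding the identities and using Young's inequality, we find
\[
y'+\sum_iD_i\|\na\bar c_i\|^2\le C\sum_i\|h_i\|^2+C\big(1+\|c\|_{L^\infty}^2+\|c'\|_{L^\infty}^2\big)y.
\]
One more application of Young's inequality gives
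\[
y'\le C\big(1+\|c\|_{L^\infty}^2+\|c'\|_{L^\infty}^2+\|E\|_{H^1}^4\big)y.
\]
The coefficient is integrable in time and $y(0)=0$, so $y=0$.

\textbf{Step 2. Continuation.} By Theorem \ref{local} and Step 1 there is a maximal strong solution, defined on an interval $[0,T^*)$. Its values at each time are admissible data. Suppose that $T^*<\infty$. We choose $t_0\in(0,T^*)$ with $c_i(t_0)\in H^2\subset L^\infty$ for $i=1,2$, and apply Proposition \ref{H1} with initial time $t_0$. The $H^1$ norms of $c_i$, $E$ and $B$ are then bounded on $[t_0,T^*)$. Theorem \ref{local}, applied at a time close to $T^*$, extends the solution beyond $T^*$, which is a contradiction. The stated bounds are those of Propositions \ref{Linf} and \ref{H1}.
\end{proof}

\begin{rem}
The existence theory of weak solutions in \cite{j1} allows nonconstant material coefficients, and contacts that meet the insulating part of the boundary. Theorem \ref{main} does not cover these situations. Where a contact meets an insulator, even the linear Maxwell equations do not in general have $H^1$ solutions. We also make no claim about uniqueness when the initial fields are only in $L^2$.
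\end{rem}

\appendix
\section{Local Existence and Nonnegativity of Concentrations}\label{app}

\begin{proof}[Proof of Theorem \ref{local}]
We extend $R$ to $\RR^2$ by $R(c)=R((c_1)_+,(c_2)_+)$. For $T\le1$, let $\mathcal Y$ be the set of pairs $(c,E)$ such that $c_i\in C([0,T];H^1)\cap L^2(0,T;H^2)$, $E+\na W\in C([0,T];X)$, and, for almost every $t$,
\begin{equation}\label{linbc}
c_i=\gamma_i\ \text{ on }\Gamma_D,\qquad \pa_nc_i=z_i\xi c_i\ \text{ on }\Gamma_N.
\end{equation}
With the natural norm, $\mathcal Y$ is a closed affine subspace of a Banach space, and it contains $(\gamma,-\na W)$.

Given $(c,E)\in\mathcal Y$, we define $J$ by \eqref{max}. Then $J-J_*\in X$ for almost every $t$. Let $c_i^\sharp$ solve
\[
\pa_tc_i^\sharp-D_i\Delta c_i^\sharp=-D_iz_i\dv(c_iE)+|z_i|^{-1}R(c)
\]
with the boundary conditions \eqref{linbc} and the given initial data. Let $F^\sharp=(E^\sharp+\na W,B^\sharp)$ be defined by \eqref{duh} with $t_0=0$, the given initial data and the current $J$.

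The field $(1-P_1)J$ lies in $\ker\cC$, has the same divergence as $J$, and has zero normal trace on $\Gamma_N$. By \eqref{gaff} it belongs to $X$, with norm at most $C\|J\|_{H^1}$. The same applies to $(1-P_1)(E(0)+\na W)$. From \eqref{coer} and \eqref{duhZ}--\eqref{ker} we conclude that $F^\sharp\in C([0,T];H^1)$, that $E^\sharp$ and $B^\sharp$ satisfy their boundary conditions, and that
\begin{equation}\label{linmax}
\|F^\sharp\|_{C([0,T];H^1)}\le C\big(1+\|F(0)\|_{H^1}+\|J\|_{L^1(0,T;H^1)}\big).
\end{equation}
For the difference of two such solutions only the last term is present.

By the Agmon and Sobolev inequalities, $\|fv\|_{H^1}\le C\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2}\|v\|_{H^1}$. Hence
\[
\|fv\|_{L^2(0,T;H^1)}\le CT^{1/4}\|f\|_{C([0,T];H^1)}^{1/2}\|f\|_{L^2(0,T;H^2)}^{1/2}\|v\|_{C([0,T];H^1)}.
\]
We also have $\|\na f\|_{L^1(0,T;H^1)}\le CT^{1/2}\|f\|_{L^2(0,T;H^2)}$ and, by \eqref{R},
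\[
\|R(c)-R(c')\|\le C\big(1+\|c\|_{H^1}^2+\|c'\|_{H^1}^2\big)\|c-c'\|_{H^1}.
\]
Let $K_0\ge1$ bound the $H^1$ norms of the data, and consider the set of elements of $\mathcal Y$ of norm at most $K$. By \eqref{heat} and \eqref{linmax}, on this set the map $(c,E)\mapsto(c^\sharp,E^\sharp)$ is bounded by $CK_0+CT^{1/4}(1+K)^3$ and has Lipschitz constant at most $CT^{1/4}(1+K)^2$. We take $K$ to be a large multiple of $K_0$, and then $T=T_0$ small. The map is a contraction, and its fixed point solves \eqref{np}, \eqref{max}, \eqref{bcD} and \eqref{bcN}.

Because $z_1/|z_1|+z_2/|z_2|=0$, the equations give $\pa_t\rho=-\dv J=\pa_t\dv E$. Also $\pa_t\dv B=0$, so \eqref{gauss} holds for all $t$.

It remains to check the sign of $c_i$. The function $w=\min(c_i,0)$ belongs to $H^1_D$, and $wR(c)\le0$ by \eqref{R}. Testing \eqref{np} with $w$, we get
\[
\frac12\frac d{dt}\|w\|^2+D_i\|\na w\|^2\le C\|E\|_{L^6}\|w\|_{L^3}\|\na w\|\le D_i\|\na w\|^2+C\big(1+\|E\|_{H^1}^4\big)\|w\|^2.
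\]
Since $w(0)=0$, it follows that $w=0$.
\end{proof}

\end{document}
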